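\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Semilinear elliptic equations with arbitrary potential]{Solvability of semilinear elliptic equations with arbitrary potential on lattices and weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

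\begin{abstract}
We study the equation $\Delta u+vu^\sigma=0$ on $\Z^N$, $N\geq3$, with an arbitrary potential $v\geq0$. For every $\sigma\geq\frac{N+2}{N-2}$, and also slightly below this value, we prove that the equation has a positive solution if and only if the inequality $\Delta u+vu^\sigma\leq0$ has one, that is, if and only if $v$ satisfies two explicit growth conditions. Thus the Euclidean obstructions of Kazdan--Warner and Pohozaev disappear. In particular, the lattice H\'enon equation with weight of order $a\geq2$ is solvable exactly when $\sigma>\frac{N+a}{N-2}$. For large $\sigma$ the equivalence holds on a wide class of weighted graphs. We also show that restrictions on the exponent and on the graph are necessary.
\end{abstract}
\maketitle

\section{Introduction}
Given a potential $v\geq0$ and an exponent $\sigma>1$, one can look for positive solutions of the equation
\begin{equation}\label{eq}
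\Delta u+v(x)u^\sigma=0
\end{equation}
or of the inequality
\begin{equation}\label{ineq}
\Delta u+v(x)u^\sigma\leq0.
\end{equation}
On $\R^N$, $N\geq3$, these are very different problems. For $v\equiv1$ the inequality is solvable exactly when $\sigma>\frac N{N-2}$, while the equation requires $\sigma\geq\frac{N+2}{N-2}$, by the theorem of Gidas and Spruck \cite{GS}. For general $v$, solvability of \eqref{ineq} depends only on the size of $v$; see \cite{MP,KV}, and \cite{GSV} for manifolds. Size does not decide the solvability of \eqref{eq}. For $\sigma=\frac{N+2}{N-2}$, which is the prescribed scalar curvature problem, the Kazdan--Warner identity \cite{KW} excludes finite energy solutions for potentials arbitrarily close to a constant. For $v=|x|^a$, $a>0$, there is no positive solution when $\sigma<\frac{N+2+2a}{N-2}$ (see \cite{GM,OA}), although \eqref{ineq} is solvable for $\sigma>\frac{N+a}{N-2}$.

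On weighted graphs the inequality is now well understood. Gu, Huang and Sun \cite{GHS} gave a volume condition for nonexistence when $v\equiv1$. Monticelli, Punzo and Somaglia \cite{MPS}, whose paper is our starting point, allowed a general potential. They also showed that on $\Z^N$, with $v\equiv1$, the critical exponent of \eqref{ineq} is $\frac N{N-2}$. More recently Gu, Hao, Huang and Sun \cite{GHHS} characterized the solvability of \eqref{ineq} by a test on the Green function.

Much less is known about the equation, even on $\Z^N$. For $v\equiv1$, positive solutions were found by Hua and Li \cite{HL} for $\sigma>\frac{N+2}{N-2}$, and by He and Ji \cite{HJ} for $\sigma=\frac{N+2}{N-2}$. Garay and Novoa \cite{GN} showed that both existence and nonexistence occur between $\frac N{N-2}$ and $\frac{N+2}{N-2}$. Chen, Hua and Zhou \cite{CHZ} studied power weights, and left open a region between the corresponding Serrin and Sobolev exponents. For growing power weights, Chen and Jia \cite{CJ} obtained solutions when $\sigma$ is sufficiently large.

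\smallskip
In this paper we solve the existence problem for \eqref{eq} on $\Z^N$ for \emph{every} potential $v\geq0$, in every dimension $N\geq3$, and for all $\sigma\geq\frac{N+2}{N-2}$. We prove that \eqref{eq} is solvable if and only if \eqref{ineq} is, see Theorem \ref{main}. No symmetry, monotonicity or asymptotic behaviour is required of $v$. In this range, every nonexistence theorem for the equation is therefore already a nonexistence theorem for the inequality. For large $\sigma$ we prove the same on graphs with polynomial Green function bounds, see Theorem \ref{general}.

The method of sub- and supersolutions does not give this result, since from a supersolution it only produces $u\equiv0$. Global variational methods fail as well: if $v$ is unbounded, or increasing in one direction, a concentrated profile gains by moving to infinity. We show that the lattice stops this motion. In the physics literature this effect is called the Peierls--Nabarro barrier \cite{KC}. We need to prove that the barrier is present for all bounded limit potentials, and we do so in two steps. First, a Sobolev inequality with explicit constants shows that maximizers of the weighted Sobolev quotient vary rapidly on the scale of the lattice. Second, such a function is unstable if its mass is split evenly by a hyperplane lying between two layers of $\Z^N$. Hence the median of a maximizer cannot move, and the maximizers form compact isolated sets, which survive perturbations of $v$.

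\smallskip
Section \ref{mb} collects the background, and Section \ref{mr} states the results. They are proved in Sections \ref{proof1} and \ref{proof2}. Section \ref{ex} contains examples, and Section \ref{opt} shows that the equivalence can fail outside our hypotheses.

\section{Mathematical background}\label{mb}
\subsection{The graph setting}
Let $(V,\omega,\mu)$ be an infinite, connected, locally finite weighted graph, with symmetric edge weight $\omega$, node measure $\mu$ and Laplacian
\[
\Delta f(x)=\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}\,(f(y)-f(x)).
\]
Problems \eqref{eq} and \eqref{ineq} depend on $v$ and $\mu$ only through their product. So we take $\mu\equiv1$ from now on. We write $f\asymp h$ if $f/h$ lies between two positive constants.

\subsection{The Green function}
Suppose that the graph is transient, and let $g(x,y)=g_y(x)$ be its Green function, so that $-\Delta g_y=\delta_y$. Put $Gf(x)=\sum_yg(x,y)f(y)$. We use two classical facts (see \cite{Wo}), valid for $f,h\geq0$:
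\begin{itemize}
\item[(P1)] if $-\Delta h\geq f$, then $Gf\leq h$;
\item[(P2)] if $\Delta h\leq0$ and $Gf\leq h$ on $\{f>0\}$, then $Gf\leq h$ on $V$.
\end{itemize}
By (P2), every superharmonic $h\geq0$ satisfies
\begin{equation}\label{low}
h\geq \frac{h(y)}{g(y,y)}\,g_y\qquad\text{for all }y\in V.
\end{equation}
For $f\geq0$ and $z\in V$ we define
\[
[f]_{\sigma,z}=\sup_{x\in V}\frac{G(fg_z^\sigma)(x)}{g_z(x)}.
\]
Its finiteness does not depend on $z$, by \eqref{low}. Fix $o\in V$. The next lemma is contained in \cite[Theorem 1.1]{GHHS}. We include a proof, whose idea goes back to Brezis and Cabr\'e \cite{BC}.

\begin{lemma}\label{test}
Let $v\geq0$ and $\sigma>1$. Then \eqref{ineq} has a positive solution if and only if $[v]_{\sigma,o}<\infty$.
\end{lemma}
\begin{proof}
If $[v]_{\sigma,o}<\infty$, a small multiple of $g_o+G(vg_o^\sigma)$ is a solution. Conversely, let $u>0$ be a solution and let $h=u(o)g_o/g(o,o)\leq u$. The function $\Phi(a,b)=b\int_1^{a/b}t^{-\sigma}dt$ is concave on $(0,\infty)^2$. Moreover $\partial_a\Phi=(b/a)^\sigma$, and $\partial_b\Phi=-1$ when $a=b$. Since $h$ is harmonic away from $o$ and $h(o)=u(o)$, concavity gives
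\[
-\Delta\Phi(u,h)\geq (h/u)^\sigma(-\Delta u)+\Delta h\geq vh^\sigma+\Delta h.
\]
By (P1), $G(vh^\sigma)\leq\Phi(u,h)+h\leq\frac\sigma{\sigma-1}h$.
\end{proof}

\subsection{Assumptions}
We consider transient graphs with a metric $d$ such that, for some $C,\alpha,\gamma>0$ and all $x,y\in V$, $r>0$,
\begin{equation}\label{A}
\begin{aligned}
\text{(i)}\ \ &\textstyle\sum_{z\sim x}\omega_{xz}\leq C;\\
\text{(ii)}\ \ &\text{the ball $B_r(x)$ has at most $C(1+r)^\alpha$ points};\\
\text{(iii)}\ \ &C^{-1}(1+d(x,y))^{-\gamma}\leq g(x,y)\leq C(1+d(x,y))^{-\gamma}.
\end{aligned}
\end{equation}
Condition (iii) implies
\begin{equation}\label{3G}
g(x,y)g(y,z)\leq Cg(x,z)\big(g(x,y)+g(y,z)\big).
\end{equation}
Hence, for every $W\geq0$,
\begin{equation}\label{kato}
G(Wg_z)\leq C\|GW\|_\infty\, g_z.
\end{equation}
If $\sigma>\alpha/\gamma$, then $g_x$ is bounded in $\ell^\sigma$ uniformly in $x$. So \eqref{kato} and H\"older's inequality give
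\[
[f]_{\sigma,z}\leq C\Big(\sum_yf(y)^{\frac\sigma{\sigma-1}}g_z(y)^\sigma\Big)^{\frac{\sigma-1}\sigma}.
\]
Therefore, uniformly in $z$ and locally uniformly in $\sigma>\alpha/\gamma$,
\begin{equation}\label{tail}
[1]_{\sigma,z}\leq C,\qquad [\one_{V\setminus B_R(z)}]_{\sigma,z}\to0\quad\text{as }R\to\infty.
\end{equation}

\subsection{The lattice}
On $\Z^N$, $N\geq3$, we take $\omega_{xy}=1$ for nearest neighbours and $o=0$. We write $\la x=1+|x|$, $g=g_0$ and $[f]_\sigma=[f]_{\sigma,0}$. Then $g(x,y)=g(x-y)\asymp\la{x-y}^{2-N}$ (see \cite{LL}), so \eqref{A} holds with $\alpha=N$ and $\gamma=N-2$.

For every $\sigma>1$, the condition $[v]_\sigma<\infty$ is equivalent to
\begin{equation}\label{cond}
\sum_{x\in\Z^N}\frac{v(x)}{\la x^{(N-2)\sigma}}<\infty
\quad\text{and}\quad
\sup_{x\in\Z^N}\frac1{\la x^{(N-2)(\sigma-1)}}\sum_{|y-x|\leq|x|/2}\frac{v(y)}{\la{x-y}^{N-2}}<\infty.
\end{equation}
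Indeed, in the sum defining $G(vg^\sigma)(x)$ we have $g(y)\asymp g(x)$ if $|y-x|\leq|x|/2$, and $g(x-y)\leq Cg(x)$ otherwise. Also $g(x-y)\geq cg(x)$ if $|y|\leq|x|$, which gives the necessity of the first condition.

Let $\E(u,\varphi)=\sum_{\{x,y\}}(u(x)-u(y))(\varphi(x)-\varphi(y))$, the sum being over unoriented edges, and let $\E(u)=\E(u,u)$. The finite energy space $\D$ is the completion of the finitely supported functions in the norm $\E^{1/2}$. With
\[
q=\frac{2N}{N-2},
\]
there are continuous embeddings $\ell^2\subset\D\subset\ell^q$. For $u\in\D$ we have $\E(u,g_x)=u(x)$, and $\E(u,\varphi)=-\sum\varphi\Delta u$ if $\varphi\in\ell^2$. In particular
\begin{equation}\label{sup}
\E(g)=g(0),\qquad \|u\|_\infty^2\leq g(0)\,\E(u).
\end{equation}

\section{Main results}\label{mr}
\begin{theorem}\label{main}
For every $N\geq3$ there is $\sigma_N\in\big(\frac N{N-2},\frac{N+2}{N-2}\big)$ with the following property. Let $\sigma\geq\sigma_N$, and let $v\colon\Z^N\to[0,\infty)$ be any function, $v\not\equiv0$. Then the following are equivalent:
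\begin{itemize}
\item[(a)] equation \eqref{eq} has a positive solution;
\item[(b)] inequality \eqref{ineq} has a positive solution;
\item[(c)] $v$ satisfies \eqref{cond}.
\end{itemize}
In this case \eqref{eq} has a solution $u\in\D$ with $u(x)\asymp\la x^{2-N}$. If $v$ does not tend to zero at infinity, it has infinitely many such solutions.
\end{theorem}

For $\sigma=\frac{N+2}{N-2}$ this solves the discrete prescribed scalar curvature problem for nonnegative curvatures. Checking \eqref{cond} in two special cases, we obtain the following.

\begin{corollary}\label{cor}
Let $N\geq3$.
\begin{itemize}
\item[(i)] If $\sigma\geq\frac{N+2}{N-2}$, then \eqref{eq} has a positive finite energy solution on $\Z^N$ for every bounded $v\geq0$, $v\not\equiv0$.
\item[(ii)] If $v(x)\asymp\la x^a$ with $a\geq2$, and $\sigma>1$, then \eqref{eq} has a positive solution on $\Z^N$ if and only if $\sigma>\frac{N+a}{N-2}$.
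\end{itemize}
\end{corollary}

\begin{theorem}\label{general}
Assume \eqref{A}. There is $\sigma_0$, depending only on the constants in \eqref{A}, such that for all $\sigma\geq\sigma_0$ and all $v\colon V\to[0,\infty)$, $v\not\equiv0$, the following are equivalent: \eqref{eq} has a positive solution; \eqref{ineq} has a positive solution; $[v]_{\sigma,o}<\infty$. In this case \eqref{eq} has a solution $u\asymp g_o$.
\end{theorem}

\begin{remark}
(i) In Theorem \ref{main}, (a) trivially implies (b), and the equivalence of (b) and (c) is known (Lemma \ref{test}). The new assertion is that (c) implies (a).

(ii) Both parts of Corollary \ref{cor} are false on $\R^N$, see Section \ref{ex}.

(iii) The number $\sigma_N$ does not depend on $v$. It cannot be replaced by $\frac N{N-2}$, because of the nonexistence result of \cite{GN} for $v\equiv1$; see also Section \ref{opt}. We do not determine its best value.
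\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof1}
\subsection{Choice of a centre}
We first find points at which $v$ is almost maximal, in a sense adapted to the Green function. The argument is in the spirit of the doubling lemma of \cite{PQS}. We state it for general graphs, since it is used again in Section \ref{proof2}.

\begin{lemma}\label{centre}
Assume \eqref{A}. Let $\sigma>\max\{1,\alpha/\gamma\}$, $v\geq0$, $v\not\equiv0$ and $[v]_{\sigma,o}<\infty$. There are points $z_n$ with $v(z_n)>0$ such that
\[
\Big[\Big(\frac v{v(z_n)}-1\Big)^+\Big]_{\sigma,z_n}\to0.
\]
If $v$ does not tend to zero at infinity, one can take $d(z_n,o)\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{tail}, we have $[f_n]_{\sigma,z_n}\to0$ whenever
\begin{equation}\label{small}
0\leq f_n\leq C\quad\text{and}\quad\sup_{B_R(z_n)}f_n\to0\ \text{ for every }R.
\end{equation}
If $v\to0$ at infinity, let $z_n$ be a maximum point of $v$. If the upper limit $L$ of $v$ at infinity is positive and finite, take $z_n\to\infty$ with $v(z_n)\to L$, and use \eqref{small}.

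Now let $v$ be unbounded. Since $g(x,x)v(x)g_o(x)^\sigma\leq[v]_{\sigma,o}\,g_o(x)$, we have $v(x)\leq C(1+d(x,o))^{\gamma(\sigma-1)}$. Hence the function $v(x)(1+d(x,o)/n)^{-\gamma\sigma}$ has a maximum point $z_n$. For every $x$ we have $\liminf v(z_n)\geq v(x)$. So $v(z_n)\to\infty$ and $z_n\to\infty$. With $D_n=n+d(z_n,o)$, maximality gives
\[
\frac{v(y)}{v(z_n)}\leq\Big(1+\frac{d(y,z_n)}{D_n}\Big)^{\gamma\sigma}\qquad\text{for all }y\in V.
\]
Thus the part of $(v/v(z_n)-1)^+$ inside $B_{2D_n}(z_n)$ satisfies \eqref{small}. On $\Omega_n=V\setminus B_{2D_n}(z_n)$ we have $g_{z_n}\asymp g_o$, uniformly in $n$. Therefore
\[
G(\one_{\Omega_n}vg_{z_n}^\sigma)\leq C[v]_{\sigma,o}\,g_{z_n}
\]
on $\Omega_n$, and then on $V$ by (P2). Dividing by $v(z_n)\to\infty$ completes the proof.
\end{proof}

In the rest of this section $V=\Z^N$.

\subsection{A Sobolev inequality for slowly varying functions}
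By \eqref{sup}, the Sobolev quotient $\E(g)/\|g\|_q^2$ is less than $1/g(0)$. The next lemma says that a slowly varying function cannot do as well.

\begin{lemma}\label{sob}
There is a constant $A_N>1/g(0)$ such that, for all nonnegative $u\in\D$,
\[
\E(u^{q/2})\leq\frac{N^2}{2(N+1)}\|u\|_q^q\qquad\Longrightarrow\qquad\E(u)\geq A_N\|u\|_q^2.
\]
\end{lemma}
\begin{proof}
We may assume $\|u\|_q=1$. Let $\kappa(t)=\cos^2(\pi t/2)$ for $|t|\leq1$, and $\kappa(t)=0$ otherwise. For $\xi\in\R^N$ put
\[
\EE_\xi f=\sum_{x\in\Z^N}f(x)\prod_{j=1}^N\kappa(\xi_j-x_j),\qquad U(\xi)=(\EE_\xi u^2)^{1/2}.
\]
Then $\EE_\xi$ is the expectation for a product probability measure, and $\int\EE_\xi f\,d\xi=\sum f$. The function $U$ is locally Lipschitz, and it belongs to $L^q(\R^N)$ by Jensen's inequality.

\emph{Step 1. We have $\int|\nabla U|^2\leq\frac{\pi^2}8\E(u)$.} For $a,b>0$, let $h(t)^2=a^2\kappa(t)+b^2(1-\kappa(t))$ on $[0,1]$. Then
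\[
(h')^2=\frac{\pi^2}4\Big(a^2+b^2-h^2-\frac{a^2b^2}{h^2}\Big),\qquad\int_0^1h^2=\frac{a^2+b^2}2,\qquad\int_0^1h^{-2}=\frac1{ab}.
\]
So $\int_0^1(h')^2=\frac{\pi^2}8(a-b)^2$, and this remains true if $ab=0$. Now $U^2$ is an average, with weights independent of $\xi_j$, of squares of such interpolants in the variable $\xi_j$. By the Cauchy--Schwarz inequality, $|\partial_jU|^2$ is at most the same average of the squares of their derivatives. Integrate, and sum over $j$.

\emph{Step 2. For $1<s\leq2$ and $0\leq\rho\in\ell^s$ we have}
\begin{equation}\label{jensen}
\int_{\R^N}(\EE_\xi\rho)^s\,d\xi\geq\sum\rho^s-\frac{s-1}{4s}\,\E(\rho^{s/2}).
\end{equation}
We use the subadditivity theorem of Lata{\l}a and Oleszkiewicz \cite{LO} (see also \cite[Chapter 14]{BLM}). It states that, for a product probability measure, $\rho\geq0$ and $1<s\leq2$,
\[
\EE\rho^s-(\EE\rho)^s\leq\sum_j\EE\big[\EE^{(j)}\rho^s-(\EE^{(j)}\rho)^s\big],
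\]
where $\EE^{(j)}$ averages over the $j$-th coordinate only. We apply it to $\EE_\xi$ and integrate in $\xi$. This reduces \eqref{jensen} to the following inequality on each edge:
\[
\frac{a^s+b^s}2-\int_0^1\big(a\kappa(t)+b(1-\kappa(t))\big)^sdt\leq\frac{s-1}{4s}\big(a^{s/2}-b^{s/2}\big)^2.
\]
By homogeneity and continuity we may take $a=1+\tau$ and $b=1-\tau$, with $|\tau|<1$. Put
\[
c_k=\int_0^1\cos^{2k}(\pi t)\,dt=\prod_{i=1}^k\Big(1-\frac1{2i}\Big),\qquad
\beta_k=\Big|\binom{s/2}k\Big|,\qquad r_k=\prod_{i=2}^k\Big(1-\frac s{2i-1}\Big).
\]
Then $\binom s{2k}=(s-1)r_k\beta_k$ for $k\geq1$. The two sides of the inequality are
\[
\sum_{k\geq1}(s-1)r_k\beta_k(1-c_k)\tau^{2k}\qquad\text{and}\qquad\frac{s-1}{2s}\sum_{k\geq1}\big((s-1)r_k+1\big)\beta_k\tau^{2k}.
\]
Comparing coefficients, it suffices to have $r_k(1+s(1-2c_k))\leq1$. This holds because $1-2c_k\leq\sum_{i=2}^k\frac1{2i}$ and $r_k\leq\exp\big(-s\sum_{i=2}^k\frac1{2i-1}\big)$.

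\emph{Step 3. The constants.} The sharp Euclidean Sobolev inequality \cite{Au,Ta} reads $\int|\nabla U|^2\geq S_N\|U\|_q^2$, where $S_N=\frac{N(N-2)}4|\mathbb S^N|^{2/N}$. By Step 1,
\[
\E(u)\geq\frac8{\pi^2}S_N\|U\|_q^2.
\]
Let $N\geq4$. Taking $s=q/2$ and $\rho=u^2$ in \eqref{jensen}, we get $\|U\|_q^q\geq1-\frac N{4(N+1)}$. So we can take
\[
A_N=\frac8{\pi^2}S_N\Big(\frac{3N+4}{4N+4}\Big)^{1-2/N}.
\]
We have $2Ng(0)-2Ng(e_1)=1$, and $2Ng(e_1)\geq g(0)$ because $g$ is harmonic at $e_1$. Hence $1/g(0)\leq2N-1$. For $N=4$ we find $A_4^2=8192/(15\pi^2)>49$, as required. For $N\geq5$, the classical bound $\Gamma(t+\frac12)\leq\sqrt{2\pi}(t/e)^t$ gives $|\mathbb S^N|\geq\sqrt2\,(2\pi e/N)^{N/2}$. Therefore
\[
A_N\geq\frac{3e}\pi(N-2)\Big(\frac{32}9\Big)^{1/N}>\frac52(N-2)\Big(1+\frac1N\Big)\geq2N-1.
\]

Finally let $N=3$, so that $q=6$ and $\E(u^3)\leq9/8$. H\"older's inequality gives $(\EE_\xi u^3)^2\leq U(\xi)^3(\EE_\xi u^6)^{1/2}$. We integrate, and use \eqref{jensen} with $s=2$ and $\rho=u^3$, to obtain
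\[
\|U\|_6^3\geq\int(\EE_\xi u^3)^2d\xi\geq\frac{55}{64}.
\]
Since $|\mathbb S^3|=2\pi^2$, we can take $A_3$ with $A_3^3=\frac{864}{\pi^2}\big(\frac{55}{64}\big)^2=64.65\ldots$, so that $A_3>4$. On the other hand $6g(0)=1.516\ldots$ is Watson's integral \cite{Wa}, so $1/g(0)<4$.
\end{proof}

\subsection{Maximizers are pinned by the lattice}
In this subsection $\sigma\geq q-1=\frac{N+2}{N-2}$ is fixed. For $w\colon\Z^N\to[0,1]$ let
\[
J_w(u)=\sum w|u|^{\sigma+1},\qquad m(w)=\sup_{\E(u)=1}J_w(u).
\]
Let $\M(w)$ be the set of nonnegative maximizers; it may be empty. We call $w$ \emph{admissible} if $m(w)\geq g(0)^{(\sigma+1)/2}$. Testing with $g/\sqrt{g(0)}$ shows that $w$ is admissible if $w(0)=1$.

If $\E(u)=1$, then $J_w(u)\leq g(0)^{(\sigma+1-q)/2}\|u\|_q^q$ by \eqref{sup}. Suppose that $w$ is admissible, $u\geq0$, $\E(u)=1$, and $J_w(u)$ is close enough to $m(w)$. Then $\|u\|_q^2>1/A_N$, and Lemma \ref{sob} gives
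\begin{equation}\label{rough}
\E(u^{q/2})>\frac{N^2}{2(N+1)}\|u\|_q^q.
\end{equation}
The next lemma is a concentration-compactness statement in the sense of \cite{Li}.

\begin{lemma}\label{cc}
Let $w$ be admissible, $u_n\geq0$, $\E(u_n)=1$ and $J_w(u_n)\to m(w)$. Along a subsequence, there are $y_n\in\Z^N$ such that $w(\cdot+y_n)\to\widetilde w$ pointwise and $u_n(\cdot+y_n)\to u$ in $\D$. Moreover $m(\widetilde w)=m(w)$ and $u\in\M(\widetilde w)$.
\end{lemma}
\begin{proof}
We have $\E(u_n^{q/2})\leq\frac{q^2}4\|u_n\|_\infty^{q-2}$. So \eqref{rough} gives points $y_n$ with $u_n(y_n)\geq c>0$. Along a subsequence, $w(\cdot+y_n)$ converges pointwise to some $\widetilde w$, and $u_n(\cdot+y_n)$ converges weakly and pointwise to some $u\neq0$. Let $\beta=\E(u)\in(0,1]$. Then $\E(u_n(\cdot+y_n)-u)\to1-\beta$, and the Brezis--Lieb lemma \cite{BL} gives
\[
m(w)\leq m(w)\big(\beta^{(\sigma+1)/2}+(1-\beta)^{(\sigma+1)/2}\big).
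\]
Hence $\beta=1$, the convergence is strong, and $J_{\widetilde w}(u)=m(w)$. Finally $m(\widetilde w)\leq m(w)$ by dominated convergence.
\end{proof}

Let $u\in\M(w)$ and $W=wu^{\sigma-1}/m(w)$. The first and second variations give
\begin{equation}\label{var}
\begin{gathered}
-\Delta u=Wu,\qquad u=G(Wu)>0,\\
\sigma\sum W\varphi^2\leq\E(\varphi)\quad\text{for all }\varphi\in\D\text{ with }\E(u,\varphi)=0.
\end{gathered}
\end{equation}
We associate with $u$ the nonzero finite measure
\[
\pi_u=u^{q/2}(-\Delta u)\geq0.
\]
The map $u\mapsto\pi_u$ commutes with translations. It is continuous from the nonnegative functions in $\D$ to $\ell^1$, since both factors depend continuously on $u$ in $\ell^2$. The following lemma is the key point of the paper.

\begin{lemma}\label{pin}
Let $w$ be admissible and $u\in\M(w)$. Then, for all $1\leq j\leq N$ and $k\in\Z$,
\[
\pi_u(\{x_j\leq k\})\neq\pi_u(\{x_j>k\}).
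\]
\end{lemma}
\begin{proof}
Suppose that equality holds. Let $\psi=u^{q/2}\in\ell^2$. Let $\varphi=\psi$ on $\{x_j\leq k\}$, and $\varphi=-\psi$ on $\{x_j>k\}$. Then $\E(u,\varphi)=-\sum\varphi\Delta u=0$. The edges joining the two half-spaces are pairwise disjoint, so
\[
\E(\varphi)=\E(\psi)+4\sum_{x_j=k}\psi(x)\psi(x+e_j)\leq\E(\psi)+2\|\psi\|_2^2.
\]
The Stroock--Varopoulos inequality $(a-b)(a^{q-1}-b^{q-1})\geq\frac{4(q-1)}{q^2}(a^{q/2}-b^{q/2})^2$, together with $\sigma\geq q-1$, gives
\[
\sigma\sum W\varphi^2=\sigma\,\E(u,u^{q-1})\geq\frac{4(q-1)^2}{q^2}\E(\psi)=\frac{(N+2)^2}{N^2}\E(\psi).
\]
By \eqref{var} we conclude that $\frac{4(N+1)}{N^2}\E(\psi)\leq2\|\psi\|_2^2$. This contradicts \eqref{rough}.
\end{proof}

\begin{lemma}\label{iso}
Let $w$ be admissible and $\M(w)\neq\emptyset$. There are a nonempty compact set $\K\subset\M(w)$ and constants $\delta,\Lambda>0$ such that:
\begin{itemize}
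\item[(i)] every element of $\M(w)$ within distance $\delta$ of $\K$ belongs to $\K$;
\item[(ii)] $\Lambda^{-1}g\leq u\leq\Lambda g$ for all $u\in\K$.
\end{itemize}
\end{lemma}
\begin{proof}
For $u\in\M(w)$, let $c_j(u)$ be the least $k$ such that $\{x_j\leq k\}$ carries more than half of the mass of $\pi_u$. By Lemma \ref{pin}, the median $c=(c_1,\dots,c_N)$ is locally constant on $\M(w)$. Let $\K$ be a nonempty level set of $c$. It is open and closed in the closed set $\M(w)$.

Let $u_n\in\K$. By Lemma \ref{cc}, along a subsequence, $u_n(\cdot+y_n)$ converges in $\D$, and $\pi_{u_n}(\cdot+y_n)$ converges in $\ell^1$ to a nonzero measure. So a ball of fixed radius around $y_n$ carries more than half of $\pi_{u_n}$, and $|c(u_n)-y_n|$ is bounded. Since $c(u_n)$ is constant, $y_n$ is bounded. Hence $\K$ is compact, and (i) follows.

The lower bound in (ii) follows from \eqref{low}, since $\min_{u\in\K}u(0)>0$. For the upper bound, let $u\in\K$ and put
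\[
W_R=W\one_{\{|x|>R\}},\qquad T_Rf=G(W_Rf).
\]
By \eqref{var}, $u=T_Ru+h_R$ with $0\leq h_R\leq C_Rg$, where $C_R$ does not depend on $u$. By \eqref{sup}, $W\leq Cu^{q-2}$. So compactness gives $\|W_R\|_{N/2}\to0$ uniformly on $\K$.

Fix $s\in(\frac N{N-2},q)$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, $T_R$ has norm at most $C\|W_R\|_{N/2}$ on $\ell^s$ and on $\ell^q$. For $R$ large, therefore, $u=\sum_{k\geq0}T_R^kh_R$. Since $g\in\ell^s$, the set $\K$ is bounded in $\ell^s$. By interpolation, it is compact in $\ell^t$ for $s<t\leq q$.

It follows that $\|W_R\|_r\to0$ uniformly on $\K$, for some $r\in(1,N/2)$. As $g\in\ell^{r/(r-1)}$, also $\|GW_R\|_\infty\to0$. By \eqref{kato}, we have $T_Rg\leq g/2$ for a large $R$ independent of $u$. The series now gives $u\leq2C_Rg$.
\end{proof}

\subsection{Perturbation of the potential and of the exponent}
We now fix $\bar\sigma\geq\frac{N+2}{N-2}$, and use the previous subsection with $\bar\sigma$ in place of $\sigma$. In the next proof we truncate the nonlinearity and check afterwards that the truncation is inactive, following the penalization idea of \cite{dPF}.

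\begin{lemma}\label{pert}
Let $w$ be admissible and $\M(w)\neq\emptyset$. There are $\e,C>0$ such that, if $v\geq0$ and
\[
|\sigma-\bar\sigma|<\e,\qquad|v-w|<\e\ \text{ on }B_{1/\e}(0),\qquad[(v-1)^+]_\sigma<\e,
\]
then \eqref{eq} has a solution $u\in\D$ with $C^{-1}g\leq u\leq Cg$.
\end{lemma}
\begin{proof}
It suffices to consider sequences $\sigma_n\to\bar\sigma$ and $v_n\to w$ pointwise, with $v_n\geq0$ and $[(v_n-1)^+]_{\sigma_n}\to0$. We must find, along a subsequence, solutions satisfying the bounds with a fixed $C$.

Let $\K,\delta,\Lambda$ be given by Lemma \ref{iso}, and let $m=m(w)$. For $n\leq\infty$, with $v_\infty=w$ and $\sigma_\infty=\bar\sigma$, define
\[
f_n(x,t)=v_n(x)\min\{t^+,2\Lambda g(x)\}^{\sigma_n},\qquad I_n(u)=\sum_x\int_0^{u(x)}f_n(x,t)\,dt.
\]
We use two observations. First, splitting into $\{|x|\leq R\}$ and its complement and using \eqref{tail}, we see that
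\begin{equation}\label{dom}
0\leq d_n\leq C(v_ng^{\sigma_n}+g^{\bar\sigma}),\quad d_n\to0\text{ pointwise}\quad\Longrightarrow\quad\|Gd_n/g\|_\infty\to0.
\end{equation}
Second, if $d\geq0$ and $Gd\leq\eta g$, then for all $\varphi\in\D$
\begin{equation}\label{dual}
\Big(\sum d|\varphi|\Big)^2\leq\E(\varphi)\sum d\,Gd\leq\eta^2g(0)\,\E(\varphi).
\end{equation}
For finitely supported $d$, the first inequality is the Cauchy--Schwarz inequality for $\E(Gd,|\varphi|)$. The general case follows by monotone convergence.

Let $n$ be large. By \eqref{dual} and dominated convergence, $I_n$ is weakly continuous on bounded subsets of $\D$, and G\^ateaux differentiable with gradient $Gf_n(\cdot,u)$. Applying \eqref{dom} and \eqref{dual} to $d_n(x)=\sup_t|f_n(x,t)-f_\infty(x,t)|$, we see that $I_n\to I_\infty$ uniformly on bounded sets.

Since $\K$ is compact, the set
\[
\mathcal N=\{u\in\D:\ \E(u)\leq1,\ \operatorname{dist}(u,\K)\leq\delta\}
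\]
is weakly compact. Let $u_n$ maximize $I_n$ on $\mathcal N$. Along a subsequence, $u_n$ converges weakly to a maximizer $u$ of $I_\infty$ on $\mathcal N$. We have $(\bar\sigma+1)I_\infty=m$ on $\K$. Therefore
\[
m\leq(\bar\sigma+1)I_\infty(u)\leq J_w(u^+)\leq m\,\E(u^+)^{(\bar\sigma+1)/2}.
\]
Since $\E(u^+)+\E(u^-)\leq\E(u)\leq1$, this forces $u\in\M(w)$. So $u\in\K$ by Lemma \ref{iso}(i). Moreover $\E(u)=1$, so that $u_n\to u$ strongly.

For large $n$, the distance constraint is thus inactive at $u_n$, and $u_n$ is a local maximizer of $I_n$ on the unit ball. Hence
\[
Gf_n(\cdot,u_n)=\lambda_nu_n\qquad\text{for some }\lambda_n\geq0.
\]
Also $Gf_\infty(\cdot,u)=mu$, by \eqref{var}. We apply \eqref{dom} to $d_n=|f_n(\cdot,u_n)-f_\infty(\cdot,u)|$ and obtain
\[
\|(\lambda_nu_n-mu)/g\|_\infty\to0.
\]
Evaluating at $0$ gives $\lambda_n\to m$. So $(2\Lambda)^{-1}g\leq u_n\leq2\Lambda g$ for large $n$. The truncation is then inactive, and $\lambda_n^{-1/(\sigma_n-1)}u_n$ is the required solution.
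\end{proof}

\begin{lemma}\label{local}
There are $\e,C>0$, depending only on $N$ and $\bar\sigma$, such that, if $v\geq0$ and
\[
|\sigma-\bar\sigma|\leq\e,\qquad v(0)=1,\qquad[(v-1)^+]_\sigma\leq\e,
\]
then \eqref{eq} has a solution $u\in\D$ with $C^{-1}g\leq u\leq Cg$.
\end{lemma}
\begin{proof}
Otherwise there are $(v_n,\sigma_n)$ satisfying the hypotheses with $\e=1/n$, for which the conclusion fails with $C=n$. Since $g(0)f(x)g(x)^{\sigma-1}\leq[f]_\sigma$ for $f\geq0$, a subsequence of $v_n$ converges pointwise to some $w_0$ with $0\leq w_0\leq1$ and $w_0(0)=1$. So $w_0$ is admissible.

By Lemma \ref{cc}, a sequence of translates of $w_0$ converges pointwise to an admissible $w$ with $\M(w)\neq\emptyset$. Let $\e_0$ be the constant of Lemma \ref{pert} for $w$. Fix $y$ such that $|w_0(\cdot+y)-w|<\e_0$ on $B_{1/\e_0}(0)$. As $y$ is fixed, $g(\cdot+y)\asymp g$. Hence $(v_n(\cdot+y),\sigma_n)$ satisfies the hypotheses of Lemma \ref{pert} for all large $n$. Translating back, we obtain solutions comparable to $g$ with constants independent of $n$, which is a contradiction.
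\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\sigma_N\in\big(\frac N{N-2},\frac{N+2}{N-2}\big)$ within distance $\e$ of $\frac{N+2}{N-2}$, where $\e$ is given by Lemma \ref{local} for $\bar\sigma=\frac{N+2}{N-2}$. Let $\sigma\geq\sigma_N$ and $\bar\sigma=\max\{\sigma,\frac{N+2}{N-2}\}$.

By Section \ref{mb}, it remains to show that $[v]_\sigma<\infty$ implies (a) and the final assertions. Take $z_n$ from Lemma \ref{centre}. For large $n$, Lemma \ref{local} applies to the potential $v(z_n+\cdot)/v(z_n)$, and gives a solution $u_n\in\D$ with $C^{-1}g\leq u_n\leq Cg$. Then
\[
U_n(x)=v(z_n)^{-1/(\sigma-1)}u_n(x-z_n)
\]
solves \eqref{eq}, and $U_n(x)\asymp\la x^{2-N}$ for each $n$.

If $v$ does not tend to zero, we take $z_n\to\infty$. Then $U_n(0)/U_n(z_n)\leq C^2g(z_n)/g(0)\to0$, so infinitely many of the $U_n$ are distinct.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{proof2}
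For large $\sigma$, the solution can be built as a perturbation of a single point source, much as in the anticontinuum limit of \cite{MA}.

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{test}, we only have to construct a solution when $[v]_{\sigma,o}<\infty$. Put
\[
k(x,y)=\frac{g(x,y)}{\sqrt{g(x,x)g(y,y)}},\qquad\widetilde v(x)=v(x)\,g(x,x)^{(\sigma+1)/2}.
\]
Then $k\asymp g$ and $\widetilde v\asymp v$. Let $x\neq y$. The function $h=g_x-\frac{g(x,y)}{g(y,y)}g_y$ is nonnegative by \eqref{low}, and $-\Delta h(x)=1$. So \eqref{A}(i) gives
\[
g(x,x)\big(1-k(x,y)^2\big)=h(x)\geq C^{-1}.
\]
Hence $k(x,y)\leq\theta$ for all $x\neq y$, with a fixed $\theta\in(0,1)$. Let $\tau=\theta^{-1/2}>1$, so that $\tau k\leq k^{1/2}$ off the diagonal. By \eqref{3G}, $k(x,y)k(y,z)\leq Ck(x,z)$. Therefore
\[
\sum_{y\neq z}k(x,y)\big(\tau k(y,z)\big)^\sigma\leq Ck(x,z)\sum_{y\neq z}k(y,z)^{\sigma/2-1}.
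\]
By \eqref{A} and $k\leq\theta$, the last sum tends to $0$ as $\sigma\to\infty$, uniformly in $z$. We choose $\sigma_0>\max\{1,\alpha/\gamma\}$ such that the right-hand side is at most $\frac{\tau-1}2k(x,z)$ for $\sigma\geq\sigma_0$.

Fix $\sigma\geq\sigma_0$. By Lemma \ref{centre}, applied to $\widetilde v$, there is $z\in V$ such that $b=\widetilde v/\widetilde v(z)$ satisfies
\[
\sum_yk(x,y)(b(y)-1)^+\big(\tau k(y,z)\big)^\sigma\leq\frac{\tau-1}2k(x,z)\qquad\text{for all }x\in V.
\]
Consider the set and the operator
\[
\mathcal C=\{U:\ U(z)=1,\ 0\leq U\leq\tau k(\cdot,z)\},\qquad PU(x)=\sum_yk(x,y)b(y)U(y)^\sigma.
\]
The set $\mathcal C$ is convex, and compact for pointwise convergence. For $U\in\mathcal C$, the term $y=z$ in $PU(x)$ equals $k(x,z)$. So the two estimates above give
\[
k(\cdot,z)\leq PU\leq\tau k(\cdot,z).
\]
Thus $U\mapsto PU/PU(z)$ maps $\mathcal C$ into itself, and it is continuous by dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point $U$, and $U\asymp g_z\asymp g_o$. A suitable constant multiple $u$ of $\sqrt{g(x,x)}\,U(x)$ satisfies $u=G(vu^\sigma)$, hence \eqref{eq}.
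\end{proof}

\section{Examples}\label{ex}
\begin{example}
Let $\sigma=\frac{N+2}{N-2}$ and $v(x)=1+\e\tanh x_1$, with $0<\e<1$. On $\R^N$, a finite energy solution of \eqref{eq} must satisfy $\int\partial_1v\,u^{q}=0$, so there is no positive one. On $\Z^N$, Theorem \ref{main} gives infinitely many.
\end{example}

\begin{example}
Let $v\asymp\la x^a$ on $\Z^N$. Then \eqref{cond} holds if and only if $\sigma>\frac{N+a}{N-2}$. This is precisely the complement of the range in which the main theorem of \cite{MPS} gives nonexistence for \eqref{ineq}. If $a\geq2$, then $\frac{N+a}{N-2}\geq\frac{N+2}{N-2}$, and Corollary \ref{cor}(ii) follows. This completely settles, for $a\geq2$, the existence problem on $\Z^N$ studied in \cite{CJ}. If $0<a<2$, we obtain solutions for all $\sigma\geq\frac{N+2}{N-2}$. In the Euclidean H\'enon problem the threshold is $\frac{N+2+2a}{N-2}$.
\end{example}

\begin{example}
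Let $\sigma\geq\sigma_N$ and $v=1+\sum_{k\geq1}2^{k\beta}\delta_{2^ke_1}$ on $\Z^N$. By \eqref{cond}, equation \eqref{eq} has a positive solution if and only if $\beta\leq(N-2)(\sigma-1)$. Here the second condition in \eqref{cond} is the decisive one.
\end{example}

\begin{example}
Consider a Cayley graph of a group of polynomial growth of degree $Q\geq3$, with arbitrary edge weights bounded between two positive constants. By the Gaussian estimates of \cite{HS,De}, assumption \eqref{A} holds with $\alpha=Q$ and $\gamma=Q-2$. So Theorem \ref{general} applies. This includes $\Z^N$ with any uniformly elliptic conductances.
\end{example}

\section{Necessity of restrictions on the exponent and on the graph}\label{opt}
Both results of this section rest on the following lemma.

\begin{lemma}\label{seq}
Let $\sigma>1$ and $C_0,L\geq1$. If $\delta>0$ is small enough, there are no $c\geq0$ and positive numbers $(M_n)_{n\geq0}$ such that, for all $n\geq0$,
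\begin{equation}\label{two}
C_0^{-1}2^{-\delta n}(M_n+c2^{Ln})^\sigma\leq M_n-M_{n-1}\leq C_02^{-\delta n}(\widetilde M_n+c2^{Ln})^\sigma.
\end{equation}
Here $M_{-1}=0$ and $\widetilde M_n=\sum_{k\geq n}2^{n-k}M_k$.
\end{lemma}
\begin{proof}
Let $\delta\leq\frac12\min\{1,\sigma-1\}$. The constants below do not depend on $\delta$. For $k\geq1$, the first inequality gives
\[
M_{k-1}^{1-\sigma}-M_k^{1-\sigma}\geq(\sigma-1)\frac{M_k-M_{k-1}}{M_k^\sigma}\geq\frac{\sigma-1}{C_0}2^{-\delta k}.
\]
Summing over $k>n$, we get $M_n^{\sigma-1}\leq C\delta2^{\delta n}$. The same bound then holds for $\widetilde M_n$. In particular $Y=\sup_n2^{-n/2}M_n$ is finite, and the first inequality forces $c=0$.

Now the second inequality gives $M_n-M_{n-1}\leq C\delta\widetilde M_n\leq C\delta2^{n/2}Y$. Summing, we obtain $Y\leq C\delta Y$. This is impossible for small $\delta$.
\end{proof}

\begin{theorem}
Let $N\geq3$ and $1<\sigma<\frac N{N-2}$. There is a positive potential on $\Z^N$ for which \eqref{ineq} has a positive solution and \eqref{eq} has none.
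\end{theorem}
\begin{proof}
Let $v(x)=\la x^{(N-2)\sigma-N-\delta}$, with $0<\delta\leq1/2$. Then \eqref{cond} holds, so \eqref{ineq} is solvable.

Suppose that $u>0$ solves \eqref{eq}. Nonnegative harmonic functions on $\Z^N$ are constant, so (P1) gives $u=c+G(vu^\sigma)$ with $c\geq0$. Let $M_n=\sum_{|x|\leq2^n}vu^\sigma$. On $B_{2^n}(0)$ we have $u\geq c+C^{-1}2^{-n(N-2)}M_n$. Since $\sigma<\frac N{N-2}$, we also have
\[
\|g_y\|_{\ell^\sigma(B_{2^n}(0))}\leq C2^{n(N/\sigma+2-N)}\min\{1,2^n/|y|\}.
\]
By Minkowski's inequality,
\[
\|u\|_{\ell^\sigma(B_{2^n}(0))}\leq C2^{n(N/\sigma+2-N)}\big(\widetilde M_n+c2^{n(N-2)}\big).
\]
These bounds give \eqref{two} with $L=N-2$ and $C_0$ independent of $\delta$. For small $\delta$ this contradicts Lemma \ref{seq}.
\end{proof}

\begin{theorem}
There is a transient weighted graph such that, for every $\sigma>1$, there is a positive potential for which \eqref{ineq} has a positive solution and \eqref{eq} has none.
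\end{theorem}
\begin{proof}
Let $V=\{0,1,2,\dots\}$, $\omega_{n,n+1}=2^n$ and $v(n)=2^{(\sigma-\delta)n}$. Then $g(n,k)=2^{1-\max\{n,k\}}\leq g(n,0)$. So $[v]_{\sigma,0}\leq\sum vg_0^\sigma<\infty$, and \eqref{ineq} is solvable by Lemma \ref{test}.

Suppose that $u>0$ solves \eqref{eq}. Then
\[
M_n:=2^n\big(u(n)-u(n+1)\big)=\sum_{k\leq n}v(k)u(k)^\sigma>0.
\]
So $u$ decreases to a limit $c\geq0$, and $u(n)=c+2^{-n}\widetilde M_n$. Hence $M_n-M_{n-1}=2^{-\delta n}(\widetilde M_n+c2^n)^\sigma$, and \eqref{two} holds with $C_0=L=1$. For small $\delta$ this contradicts Lemma \ref{seq}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976).
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{BC} H. Brezis, X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) 1-B (1998).
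\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).
\bibitem{CHZ} H. Chen, B. Hua, F. Zhou, \emph{On positive solutions of Lane--Emden equations on the integer lattice graphs}, arXiv:2510.08947.
\bibitem{CJ} H. Chen, L. Jia, \emph{Existence of positive solutions to H\'enon equation on integer lattice graph and half-space}, arXiv:2610.06353.
\bibitem{De} T. Delmotte, \emph{Parabolic Harnack inequality and estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana 15 (1999).
\bibitem{dPF} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996).
\bibitem{GN} N. Garay, J. Novoa, \emph{Failure of the subcritical Liouville property for the Lane--Emden equation on $\Z^d$}, arXiv:2612.03397.
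\bibitem{GM} J. Garc\'ia-Meli\'an, \emph{Nonexistence of positive solutions for H\'enon equation}, preprint, 2017.
\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981).
\bibitem{GSV} A. Grigor'yan, Y. Sun, I. Verbitsky, \emph{Superlinear elliptic inequalities on manifolds}, J. Funct. Anal. 278 (2020).
\bibitem{GHHS} Q. Gu, L. Hao, X. Huang, Y. Sun, \emph{Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs}, arXiv:2604.24932.
\bibitem{GHS} Q. Gu, X. Huang, Y. Sun, \emph{Semi-linear elliptic inequalities on weighted graphs}, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{HJ} Z. He, C. Ji, \emph{Singular limit of lattice graphs and its application to critical Lane--Emden equations on lattice graphs}, arXiv:2606.03150.
\bibitem{HS} W. Hebisch, L. Saloff-Coste, \emph{Gaussian estimates for Markov chains and random walks on groups}, Ann. Probab. 21 (1993).
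\bibitem{HL} B. Hua, R. Li, \emph{The existence of extremal functions for discrete Sobolev inequalities on lattice graphs}, arXiv:2106.15982.
\bibitem{KV} N. Kalton, I. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{KW} J. Kazdan, F. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975).
\bibitem{KC} Yu. Kivshar, D. Campbell, \emph{Peierls--Nabarro potential barrier for highly localized nonlinear modes}, Phys. Rev. E 48 (1993).
\bibitem{LO} R. Lata{\l}a, K. Oleszkiewicz, \emph{Between Sobolev and Poincar\'e}, Lecture Notes in Math. 1745, Springer, 2000.
\bibitem{LL} G. Lawler, V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case}, Rev. Mat. Iberoamericana 1 (1985).
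\bibitem{MA} R. MacKay, S. Aubry, \emph{Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators}, Nonlinearity 7 (1994).
\bibitem{MP} E. Mitidieri, S. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{MPS} D. D. Monticelli, F. Punzo, J. Somaglia, \emph{Nonexistence results for semilinear elliptic equations on weighted graphs}, arXiv preprint, June 2023.
\bibitem{OA} OpenAI, \emph{The subcritical H\'enon--Lane--Emden conjecture}, preprint, 2026, github.com/openai/math.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007).
\bibitem{Ta} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976).
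\bibitem{Wa} G. N. Watson, \emph{Three triple integrals}, Quart. J. Math. 10 (1939).
\bibitem{Wo} W. Woess, \emph{Denumerable Markov Chains}, European Mathematical Society, 2009.
\end{thebibliography}
\end{document}
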